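\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage[margin=2.6cm]{geometry}

\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\cU{\mathcal{U}}
\def\cW{\mathcal{W}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\Ws{W^s_{\rm loc}}
\def\Wu{W^u_{\rm loc}}
\def\rD{{\rm D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Locally Generic Coexistence of Infinitely Many Attractors in the Border-Collision Normal Form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The border-collision normal form is a family of continuous maps on $\mathbb{R}^N$ with two affine pieces.
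It is known to have infinitely many attracting periodic solutions in special scenarios of codimension three and four.
This paper shows that no equality between the parameters is needed.
For every $N \ge 2$, infinitely many attracting periodic solutions coexist for a dense $G_\delta$ set of parameter values in a full neighborhood of an explicit rational point.
Thus the normal form exhibits the Newhouse phenomenon.
For $N \ge 3$ the neighborhood contains open sets of invertible, volume-contracting maps.
For $N = 2$ it consists of non-invertible maps, and a second construction shows that among invertible planar maps
infinite coexistence occurs on a set of Hausdorff codimension at most two.
\end{abstract}

\section{Introduction}
\label{sec:intro}

When a fixed point of a continuous, piecewise-smooth map reaches a switching manifold,
the nearby dynamics are governed to leading order by a map with two affine pieces.
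In suitable coordinates $p = (x_1,\ldots,x_N)$ this map is the border-collision normal form \cite{NuYo92,Di03,Si16},
\begin{equation}
f(p) = \begin{cases} f^L(p), & x_1 \le 0, \\ f^R(p), & x_1 \ge 0, \end{cases} \qquad
f^J(p) = A_J p + \begin{bmatrix} \mu \\ 0 \\ \vdots \\ 0 \end{bmatrix}, \qquad
A_J = \begin{bmatrix} a^J_1 & 1 & & \\ \vdots & & \ddots & \\ a^J_{N-1} & & & 1 \\ a^J_N & & & 0 \end{bmatrix},
\label{eq:f}
\end{equation}
where $J \in \{L,R\}$.
Only the sign of $\mu$ matters, and throughout this paper $\mu = 1$.
The remaining parameters form a point $\xi = (a^L,a^R) \in \mathbb{R}^{2N}$.
The map is invertible exactly when $\det(A_L) \det(A_R) > 0$.
For $N=2$ we write $p = (x,y)$ and $a^J = (\tau_J,-\delta_J)$, so that $\tau_J$ and $\delta_J$ are the trace and determinant of $A_J$.

With $N=1$, (\ref{eq:f}) is a skew tent map and attracting periodic solutions do not coexist \cite{NuYo95}.
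With $N=2$, Simpson \cite{Si14} found a curve in the four-dimensional parameter space along which infinitely many coexist.
Their symbol sequences have the form $\cX^k \cY$, where the periodic solution with symbol sequence $\cX$ is a saddle.
He also proved, under some further hypotheses, that such a family forces three equalities between the parameters.
One is that the multipliers of the saddle have product $1$.
Simpson and Tuffley \cite{SiTu17} extended this codimension-three scenario to $N$ dimensions and proved a converse,
and the scenario has been realized at grazing-sliding bifurcations \cite{Si17}.
A different scenario, of codimension four, is described in \cite{Si14b}.
Near the codimension-two homoclinic connections of \cite{Si20} there are infinitely many parameter regions with a stable periodic solution,
but eventually each overlaps only its two neighbors.
As far as we know, three is the lowest codimension at which infinite coexistence has been established for (\ref{eq:f}).

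For smooth maps, infinitely many sinks coexist on residual subsets of certain open sets.
This is the Newhouse phenomenon \cite{Ne74,Ro83}, and it comes from the folds of homoclinic tangencies.
The invariant manifolds of (\ref{eq:f}) have corners in place of folds, and a generic homoclinic corner does not create stable periodic solutions \cite{Si16b}.
Bonatti and D\'{\i}az \cite{BoDi99} found another route to infinitely many sinks,
based on complex multipliers and on the hyperbolic sets called blenders \cite{BoDi96}.
Cycles between a dissipative saddle and a source are used for non-invertible smooth maps in \cite{BeCr21}, see also \cite{Be16}.
These results allow perturbations in a space of functions, so they do not apply to (\ref{eq:f}), but we follow their strategy.
Our blender is built from return maps along a cycle, as done by Li and Turaev \cite{LiTu24}.
Heterodimensional cycles and blenders have been studied for piecewise-linear maps in \cite{GlSi22,Gl23},
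in connection with unstable dimension variability.

The purpose of this paper is to show that (\ref{eq:f}) exhibits the Newhouse phenomenon.
Consider the parameter point $\xi^*$ given by
\begin{equation}
a^L = \left( 1, \tfrac{3}{4}, 0, \ldots, 0 \right), \qquad a^R = (-2,-4,0,\ldots,0),
\label{eq:xiStar}
\end{equation}
which for $N=2$ is $(\tau_L,\delta_L,\tau_R,\delta_R) = \left( 1, -\frac{3}{4}, -2, 4 \right)$.
Here the fixed point of $f^L$ is a dissipative saddle, the fixed point of $f^R$ has a complex pair of unstable multipliers,
and there are heteroclinic orbits in both directions.
We prove that, for every $N \ge 2$, the map has infinitely many attracting periodic solutions for a dense $G_\delta$ set of $\xi$
in a neighborhood of $\xi^*$ in $\mathbb{R}^{2N}$.
In the sense of Baire category, the codimension of infinite coexistence is therefore zero.

The paper is arranged as follows.
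Notation and a lemma on admissibility are given in \S\ref{sec:periodic}.
In \S\ref{sec:generic} we state the main result, Theorem \ref{th:main}, and show how a heteroclinic connection generates attractors.
Return maps at $\xi^*$ are computed in \S\ref{sec:example}.
They are used in \S\ref{sec:verification} to show that heteroclinic connections occur densely near $\xi^*$, which completes the proof.
Invertible maps with $N=2$ are not covered by Theorem \ref{th:main} and are treated in \S\ref{sec:invertible}.
Open questions are collected in \S\ref{sec:conc}.

\section{Periodic solutions and long passages}
\label{sec:periodic}

Let $H_L = \{ x_1 < 0 \}$ and $H_R = \{ x_1 > 0 \}$.
For a word $\cS = \cS_0 \cdots \cS_{n-1}$ in the symbols $L$ and $R$, let $f^{\cS} = f^{\cS_{n-1}} \circ \cdots \circ f^{\cS_0}$.
We say that $p$ {\em follows} $\cS$ if $f^i(p) \in H_{\cS_i}$ for $i = 0,\ldots,n-1$.
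Since the half-spaces are open, this is an open condition on $(p,\xi)$, and it implies $f^n = f^{\cS}$ near $p$.

Suppose a fixed point of $f^{\cS}$ follows $\cS$ and every eigenvalue of $\rD f^{\cS}$ has modulus less than $1$.
Then its orbit is an asymptotically stable periodic solution of (\ref{eq:f}), which we call a {\em sink} with word $\cS$.
A word has at most one sink, and the minimal period of a sink is that of its symbol sequence.
Let $\Omega_n$ be the set of $\xi$ for which there is a sink of minimal period greater than $n$.
Sinks persist under small changes of $\xi$, so $\Omega_n$ is open.
The set of parameter values with infinitely many sinks is the $G_\delta$ set
\[
\Omega_\infty = \bigcap_{n \ge 1} \Omega_n \,.
\]

Now let $O \in H_J$ be a hyperbolic fixed point of $f^J$, with stable and unstable affine subspaces $E^s(O)$ and $E^u(O)$.
Let $\Ws(O)$ be the set of $p \in E^s(O)$ with $(f^J)^i(p) \in H_J$ for all $i \ge 0$.
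Let $\Wu(O)$ be the set of $q \in E^u(O)$ with $(f^J)^{-i}(q) \in H_J$ for all $i \ge 1$, where preimages are taken in $E^u(O)$.
These orbits converge to $O$ geometrically, so both conditions are open.
That is, if $p \in \Ws(O)$, then for nearby $\xi$ all points of $E^s(O)$ near $p$ belong to $\Ws(O)$, and likewise for $\Wu(O)$.

\begin{lemma}[Passages]
Let $\xi_n \to \xi_0$ and $k_n \to \infty$, and suppose that at $\xi_0$ the map $f^J$ has a hyperbolic fixed point $O \in H_J$.
Let $q_n = (f^J)^{k_n}(p_n)$, evaluated at $\xi_n$.
If $p_n \to p \in \Ws(O)$ and $q_n \to q \in \Wu(O)$, then $p_n$ follows $J^{k_n}$ at $\xi_n$ for all large $n$.
\label{le:passage}
\end{lemma}

\begin{proof}
Let $O_n$ be the fixed point at $\xi_n$, let $p_n^s$ be the stable component of $p_n - O_n$, and let $q_n^u$ be the unstable component of $q_n - O_n$.
The $i^{\rm th}$ iterate of $p_n$ under $f^J$ is $O_n + A_J^i p_n^s + A_J^{-(k_n-i)} q_n^u$.
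The last two terms decay geometrically in $i$ and $k_n - i$ respectively, uniformly for large $n$.
So there exists $i_0$ such that, for large $n$, the iterates with $i_0 \le i \le k_n - i_0$ lie in $H_J$.
For fixed $i \ge 0$ the $i^{\rm th}$ iterate tends to $(f^J)^i(p) \in H_J$,
and for fixed $i \ge 1$ the $(k_n-i)^{\rm th}$ iterate tends to $(f^J)^{-i}(q) \in H_J$.
This accounts for the remaining iterates.
\end{proof}

\section{Infinite coexistence on a residual set}
\label{sec:generic}

The characteristic polynomial of $A_J$ is $t^N - a^J_1 t^{N-1} - \cdots - a^J_N$.
For $\xi$ near $\xi^*$ the polynomials of $A_L$ and $A_R$ factor as
\[
(t-\lambda)(t-\sigma) \pi_L(t), \qquad \left( t - r {\rm e}^{{\rm i} \theta} \right) \left( t - r {\rm e}^{-{\rm i} \theta} \right) \pi_R(t),
\]
where $(\lambda,\sigma,r,\theta)$ is close to $\left( -\frac{1}{2}, \frac{3}{2}, 2, \frac{2 \pi}{3} \right)$,
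and $\pi_L$ and $\pi_R$ are monic and close to $t^{N-2}$.
The factors are coprime, so $\lambda$, $\sigma$, $r$, $\theta$ and the coefficients of $\pi_L$ and $\pi_R$ are smooth coordinates near $\xi^*$.
Derivatives $\partial_\sigma$ refer to these coordinates.
A {\em slice} is a two-parameter family obtained by varying only $\sigma$ and $\theta$.

\begin{theorem}
Let $N \ge 2$.
There is an open neighborhood $\cU \subset \mathbb{R}^{2N}$ of the point (\ref{eq:xiStar}) such that (\ref{eq:f})
has infinitely many asymptotically stable periodic solutions for all $\xi$ in a dense $G_\delta$ subset of $\cU$.
Moreover, $\Omega_\infty$ is a dense $G_\delta$ subset of the intersection of $\cU$ with any slice.
\label{th:main}
\end{theorem}

The proof is completed in \S\ref{sec:verification}. We first note three consequences.

The zero set of a nonzero polynomial is nowhere dense.
Hence for a residual set of $\xi \in \cU$ there are infinitely many sinks and the $2N$ parameters are algebraically independent over $\mathbb{Q}$.
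So no algebraic condition is necessary for infinite coexistence.
In particular, with $N=2$ no word $\cX$ then satisfies the condition $\det \left( \rD f^{\cX} \right) = 1$ of \cite{Si14}.

Since $\det(A_J) = \pm a^J_N$, for $N \ge 3$ the determinants are small and take both signs in $\cU$.
Thus $\cU$ contains an open set of invertible maps that contract volume.
Also, for $N \ge 3$ the subfamilies $\det(A_L) = 0$ and $\det(A_R) = 0$, which arise from grazing-sliding bifurcations \cite{Si16}, are unions of slices.
So infinite coexistence is locally generic within these subfamilies too.

Finally, let $\cU' \subset \cU$ be open and non-empty.
The projection that forgets $\sigma$ and $\theta$ maps $\Omega_\infty \cap \cU'$ onto an open subset of $\mathbb{R}^{2N-2}$.
Therefore $\Omega_\infty \cap \cU'$ has Hausdorff dimension at least $2N-2$.

\subsubsection*{Sinks near a flat connection}

Suppose $f^L$ has a fixed point $P \in H_L$ with a simple multiplier $\sigma > 1$, and that all other multipliers have modulus less than $\frac{1}{\sigma}$.
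Choose affine coordinates $(U,V) \in \mathbb{R}^{N-1} \times \mathbb{R}$, depending smoothly on $\xi$, in which $f^L(U,V) = (\Lambda U, \sigma V)$.
For a word $\cS$ write
\begin{equation}
f^{\cS}(U,V) = \left( G_{11} U + G_{12} V + c, \; G_{21} U + \gamma V + \nu \right).
\label{eq:G}
\end{equation}
A {\em flat connection} consists of a word $\cS$ with $\gamma = \nu = 0$
and a point $p = (0,t) \in \Wu(P)$ that follows $\cS$ and has $f^{\cS}(p) \in \Ws(P)$.
Thus a piece of the unstable manifold near $p$, possibly very short, maps into the stable manifold.
The word contains an $R$, since otherwise $\gamma \ne 0$.
The connection is {\em regular} in a two-parameter family if the Jacobian of $(\gamma,\nu)$ with respect to the two parameters is non-singular.
The next lemma is a variant of the unfolding in \cite{Si20}, where a whole fundamental domain maps into the stable manifold.

\begin{lemma}
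Suppose there is a flat connection at $\xi_0$, with word $\cS$ and point $p = (0,t)$.
\begin{enumerate}[label=\roman*),ref=\roman*]
\item
\label{it:sink}
Suppose $\xi_n \to \xi_0$ and $k_n \to \infty$, and that, evaluated at $\xi_n$, we have $\sigma^{k_n} \gamma \to 0$ and $\sigma^{k_n} \nu \to t$.
Then $\xi_n \in \Omega_{k_n}$ for all large $n$.
\item
\label{it:regular}
If the connection is regular in a two-parameter family, then for every $n$ the point $\xi_0$ is a limit of points of the family that belong to $\Omega_n$.
\end{enumerate}
\label{le:flat}
\end{lemma}

\begin{proof}
Choose $\rho > \sigma(\xi_0)$ such that $\rho \Lambda(\xi_0)$ has spectral radius less than $1$.
Write $k = k_n$ and $\tilde{U} = \rho^k U$.
In the coordinates $(\tilde{U},V)$ the map $f^{\cS L^k}$ is
\[
(\tilde{U},V) \mapsto \left( \Lambda^k G_{11} \tilde{U} + \rho^k \Lambda^k (G_{12} V + c), \;
\left( \tfrac{\sigma}{\rho} \right)^k G_{21} \tilde{U} + \sigma^k \gamma V + \sigma^k \nu \right).
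\]
As $n \to \infty$ this affine map converges to the constant map with value $(0,t)$.
Hence its eigenvalues tend to zero and it has a unique fixed point $p_n$, with $p_n \to p$.
For large $n$ the point $p_n$ follows $\cS$, and $f^{\cS}(p_n)$ follows $L^k$ by Lemma \ref{le:passage}.
So we have a sink.
Its symbol sequence contains $k$ consecutive $L$'s and an $R$, so its minimal period exceeds $k$.
This proves (\ref{it:sink}).

If the connection is regular, $\nu$ is a local coordinate on the curve $\gamma = 0$.
By the intermediate value theorem, for large $k$ the function $\nu - t \sigma^{-k}$ has a zero $\xi_k$ on this curve, with $\xi_k \to \xi_0$.
Now (\ref{it:regular}) follows from (\ref{it:sink}).
\end{proof}

\subsubsection*{Flat connections near a heteroclinic connection}

Now let $\xi$ be close to $\xi^*$, and let $P \in H_L$ and $Q \in H_R$ be the fixed points of $f^L$ and $f^R$ (they are computed in \S\ref{sec:example}).
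Let $Z : \mathbb{R}^N \to \mathbb{C}$ be a real-affine surjection, depending smoothly on $\xi$, with $Z \circ f^R = r {\rm e}^{{\rm i} \theta} Z$.
Its zero set is $E^s(Q)$ and it is a bijection on $E^u(Q)$.

A {\em heteroclinic connection} consists of a word $\cT$ and a point $p \in \Wu(P)$ that follows $\cT$ and has $f^{\cT}(p) \in \Ws(Q)$.
In $(U,V)$-coordinates write $Z \left( f^{\cT}(0,t) \right) = \alpha t + \beta$.
Then ${\rm Im}(\beta \bar{\alpha})$ vanishes at the connection, and we call the connection {\em regular} if $\partial_\sigma {\rm Im}(\beta \bar{\alpha}) \ne 0$.
This implies $\alpha \ne 0$, because otherwise $\alpha = \beta = 0$.

\begin{lemma}
Suppose that at $\xi_0$ there is a regular heteroclinic connection, and that
\begin{equation}
Q \notin E^s(P), \qquad \Wu(Q) \cap \Ws(P) \ne \varnothing.
\label{eq:return}
\end{equation}
Then $\xi_0$ is a limit of points of its slice at which there is a flat connection that is regular in the slice.
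\label{le:hetero}
\end{lemma}

\begin{proof}
Write $\alpha t + \beta = \alpha (t - t_0 + {\rm i} \varepsilon)$, where $t_0$ and $\varepsilon$ are real and smooth in $\xi$.
At $\xi_0$ we have $\varepsilon = 0$, $\partial_\sigma \varepsilon \ne 0$ and $p = (0,t_0)$.
Hence $(\varepsilon,\theta)$ are local coordinates on the slice.
On $E^u(Q)$ we can write $V = V(Q) + {\rm Re}(\kappa Z)$ with $\kappa \in \mathbb{C}$, and $\kappa \ne 0$ by (\ref{eq:return}).
Let $K$ and $V_0$ be the values of $|\kappa \alpha|$ and $V(Q)$ at $\xi_0$.
Choose $\theta_m \to \theta(\xi_0)$ such that ${\rm e}^{{\rm i} m \theta_m} \kappa(\xi_0) \alpha(\xi_0) = {\rm i} K$, and substitute
\[
\varepsilon = r^{-m} X, \qquad \theta = \theta_m + \frac{Y}{m}, \qquad t = t_0 + r^{-m} s.
\]
Recall that $r$ is constant on the slice.
As $m \to \infty$ the map $(X,Y) \mapsto \xi$ converges to the constant $\xi_0$, in $C^1$ on bounded sets.

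Let $\cS = \cT R^m$ and $q = f^{\cS}(0,t)$.
The stable component of $q - Q$ tends to zero geometrically, together with its first derivatives,
and $Z(q) = {\rm e}^{{\rm i} m \theta} \alpha (s + {\rm i} X)$.
Therefore
\begin{equation}
\kappa Z(q) \to {\rm i} K {\rm e}^{{\rm i} Y} (s + {\rm i} X), \qquad
V(q) \to V_0 - K (s \sin Y + X \cos Y),
\label{eq:limit}
\end{equation}
in $C^1$ on bounded sets of $(X,Y,s)$.
By (\ref{eq:G}), $V(q) = r^{-m} \gamma s + \gamma t_0 + \nu$, so
\[
\left( r^{-m} \gamma, \; \gamma t_0 + \nu \right) \to \left( -K \sin Y, \; V_0 - K X \cos Y \right).
\]
The limit has a non-degenerate zero at $(X,Y) = \left( \frac{V_0}{K}, 0 \right)$.
Hence for large $m$ there is a non-degenerate zero of $(\gamma,\nu)$ at a point $\xi_m$ of the slice,
with $(X,Y) \to \left( \frac{V_0}{K}, 0 \right)$ and $\xi_m \to \xi_0$.

At $\xi_m$, with $s$ fixed, (\ref{eq:limit}) gives $\kappa Z(q) \to -V_0 + {\rm i} K s$.
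As $s$ varies, the limit of $q$ thus ranges over the whole line $E^u(Q) \cap E^s(P)$.
By (\ref{eq:return}) we can fix $s$ so that this limit lies in $\Wu(Q) \cap \Ws(P)$.
Since $(0,t) \to p$, for large $m$ this point lies in $\Wu(P)$ and follows $\cT$, and its image follows $R^m$ by Lemma \ref{le:passage}.
Finally $q \in E^s(P)$, so $q \in \Ws(P)$ for large $m$.
\end{proof}

\section{Return maps for the example}
\label{sec:example}

In this section $N=2$ and, unless stated otherwise, $\xi = \xi^*$. Then
\[
f^L(x,y) = \left( x + y + 1, \tfrac{3}{4} x \right), \qquad f^R(x,y) = (-2x + y + 1, -4x),
\]
with fixed points $P = \left( -\frac{4}{3}, -1 \right)$ and $Q = \left( \frac{1}{7}, -\frac{4}{7} \right)$.
Define coordinates $z = (u,v)$ by
\begin{equation}
x = u + 2v - \tfrac{4}{3}, \qquad y = -\tfrac{3}{2} u + v - 1.
\label{eq:uv}
\end{equation}
Unlike $(U,V)$, these coordinates are kept fixed when $\xi$ is varied.
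In them $f^L(u,v) = \left( -\frac{1}{2} u, \frac{3}{2} v \right)$, so
\[
\Ws(P) = \left\{ v = 0, \; -\tfrac{8}{3} < u < \tfrac{4}{3} \right\}, \qquad \Wu(P) = \{ u = 0, \; v < 1 \}.
\]
We have $A_R^3 = 8I$, so a point lies in $\Wu(Q)$ if and only if its first three preimages under $f^R$ lie in $H_R$.
Their $x$-components are $-\frac{y}{4}$, $\frac{2 - 2x + y}{8}$ and $\frac{x+1}{8}$.
Thus $\Wu(Q)$ is the triangle $\{ y < 0, \; 2x - y < 2, \; x > -1 \}$.
It contains the rectangle
\[
D = \left\{ \tfrac{1}{2} \le u \le \tfrac{17}{20}, \; |v| \le \tfrac{1}{500} \right\}.
\]
Since $D$ meets $\Ws(P)$ and $v(Q) = \frac{37}{56} \ne 0$, (\ref{eq:return}) holds.

In $(x,y)$-coordinates the map has the orbit
\[
p_0 = \left( \tfrac{3}{7}, -\tfrac{5}{42} \right) \mapsto p_1 = \left( \tfrac{1}{42}, -\tfrac{12}{7} \right)
\mapsto p_2 = \left( -\tfrac{16}{21}, -\tfrac{2}{21} \right) \mapsto Q.
\]
The point $p_0$ follows $RRL$, and it has $(u,v) = \left( 0, \frac{37}{42} \right)$, so it lies in $\Wu(P)$.
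Notice also that $p_2 \in \Wu(Q)$.

Let $g = f^{RRL}$ and $\psi = u \circ g^{-1}$.
The matrix $\rD g = A_L A_R^2$ maps the $u$-direction $\left( 1, -\frac{3}{2} \right)$ to $\left( 17, \frac{9}{4} \right)$
and the $v$-direction $(2,1)$ to $\left( 10, -\frac{3}{2} \right)$.
Since $\psi(Q) = 0$, we find $\psi = \frac{1}{96} (3x + 20y + 11)$, and then
\begin{equation}
\begin{gathered}
\psi = \frac{-13 - 27u + 26v}{96}, \qquad
\psi \circ f^R = \frac{754 - 543u - 1014v}{576}, \\
\psi \circ (f^R)^2 = \frac{-598 + 867u + 702v}{288}, \qquad
\psi \circ (f^R)^3 = 8 \psi.
\end{gathered}
\label{eq:psi}
\end{equation}

We now choose words for which the contraction near $P$ is balanced by the expansion near $Q$.
For $j \ge 1$ let
\[
\cA = L^{6j+1} RRL \, R^{6j}, \qquad
\cB = L^{6j} RRL \, R^{6j-1}, \qquad
\cC = L^{6j+6} RRL \, R^{6j+3} L,
\]
and for any word $\cS$ let $h_{\cS} = (f^{\cS})^{-1}$.
Let $\ell(a,s)$ be the line $u = a + sv$, and let
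\[
\cL = \{ \ell(a,s) \;:\; 0.63 \le a \le 0.71, \; |s| \le 2 \}.
\]
Parts (\ref{it:contract}) and (\ref{it:cover}) of the next lemma express the blender property.

\begin{lemma}
The following hold for all sufficiently large $j$.
\begin{enumerate}[label=\roman*),ref=\roman*]
\item
\label{it:contract}
For $\cS \in \{ \cA, \cB \}$, the map $h_{\cS}$ sends $D$ into its interior,
it has Lipschitz constant less than $0.95$ in the norm $|u| + 2|v|$, and every point of $h_{\cS}(D)$ follows $\cS$.
\item
\label{it:preimage}
The point $h_{\cC}(Q)$ lies in the interior of $D$ and follows $\cC$.
\item
\label{it:cover}
A line $\ell(a,s) \in \cL$ is mapped to a line in the interior of $\cL$ by $f^{\cA}$ if $a \le 0.66$, and by $f^{\cB}$ if $a \ge 0.66$.
\end{enumerate}
\label{le:blender}
\end{lemma}

\begin{proof}
For $\cS = L^k RRL \, R^m$ we have, in $(u,v)$-coordinates,
\[
h_{\cS}(z) = \left( (-2)^k \, \psi \left( (f^R)^{-m}(z) \right), \; \left( \tfrac{2}{3} \right)^k v \left( g^{-1} \left( (f^R)^{-m}(z) \right) \right) \right).
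\]
As $k,m \to \infty$ the second component tends to zero as an affine function.
So by (\ref{eq:psi}), as $j \to \infty$,
\begin{equation}
h_{\cA} \to \left( \frac{13 + 27u - 26v}{48}, 0 \right), \qquad
h_{\cB} \to \left( \frac{754 - 543u - 1014v}{576}, 0 \right),
\label{eq:hlim}
\end{equation}
and $h_{\cC}(Q) \to (8 \psi(p_2), 0) = \left( \frac{143}{252}, 0 \right)$, which is interior to $D$.
On $D$ the first components in (\ref{eq:hlim}) take values in $[0.55,0.76]$ and $[0.504,0.842]$ respectively.
The Lipschitz constants of the two limits are $\frac{27}{48}$ and $\frac{543}{576} < 0.95$.

For admissibility, take any sequence $z_j \in D$, and pass to a convergent subsequence.
The point $(f^R)^{-m}(z_j)$ follows $R^m$, because $z_j \in \Wu(Q)$, and it tends to $Q$.
Its preimage under $g$ tends to $p_0 \in \Wu(P)$, and so eventually follows $RRL$.
The point $h_{\cS}(z_j)$ tends to a point of $\Ws(P)$, and so eventually follows $L^k$ by Lemma \ref{le:passage}.
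The sequence was arbitrary, so for large $j$ all of $h_{\cS}(D)$ follows $\cS$.
The same argument with $z_j = p_2$ applies to $\cC$.
This proves (\ref{it:contract}) and (\ref{it:preimage}).

The image of $\ell(a,s)$ under $f^{\cS}$ has equation $u \circ h_{\cS} - s \, v \circ h_{\cS} = a$.
By (\ref{eq:hlim}), uniformly on $\cL$, the images under $f^{\cA}$ and $f^{\cB}$ converge to
\[
\ell \left( \frac{48a - 13}{27}, \frac{26}{27} \right) \qquad {\rm and} \qquad \ell \left( \frac{754 - 576a}{543}, -\frac{1014}{543} \right).
\]
Both slopes have modulus less than $2$.
The first intercept lies in $[0.63{8},0.692]$ for $a \in [0.63,0.66]$,
and the second lies in $[0.635,0.689]$ for $a \in [0.66,0.71]$.
This proves (\ref{it:cover}).
\end{proof}

Next we show that the unstable manifold of $P$ contains a piece of a line in $\cL$ that moves rapidly with $\sigma$.
Let $\cY = RRL \, R^{3n-2}$.
For $\xi$ near $\xi^*$ write $f^{\cY}(E^u(P)) = \ell(a,s)$.

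\begin{lemma}
At $\xi^*$ the line $f^{\cY}(E^u(P))$ is $\ell \left( \frac{598}{867}, -\frac{702}{867} \right)$, which is interior to $\cL$.
For large $n$, each of its points in $D$ is the image of a point of $\Wu(P)$ that follows $\cY$.
Moreover, at $\xi^*$ we have $|\partial_\sigma a| \to \infty$ as $n \to \infty$, while $\partial_\sigma s$ is independent of $n$.
\label{le:initial}
\end{lemma}

\begin{proof}
At $\xi^*$ the line has equation $\psi \circ (f^R)^{2-3n} = 0$, which is equivalent to $\psi \circ (f^R)^2 = 0$.
So the first claim follows from (\ref{eq:psi}).
The second holds because $D \subset \Wu(Q)$ and $h_{\cY} \to p_0$ uniformly on $D$.

Now vary $\sigma$, so that $\tau_L = \sigma - \frac{1}{2}$ and $\delta_L = -\frac{\sigma}{2}$ while $f^R$ is unchanged.
The line $E^u(P)$ is $y = \frac{x}{2} - \frac{1}{3}$, that is $u = 0$, for every $\sigma$.
With $g_\sigma = f^{RRL}$ and $\psi_\sigma = u \circ g_\sigma^{-1}$, a direct calculation in $(x,y)$-coordinates gives
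\[
g_\sigma^{-1}(Q) = \left( \frac{2}{7} + \frac{3}{14 \sigma}, \; -\frac{1}{2} + \frac{4}{7 \sigma} \right), \qquad
\psi_\sigma(Q) = \frac{13}{84} - \frac{13}{56 \sigma}.
\]
The line $f^{\cY}(E^u(P))$ has equation
\[
8^n \psi_\sigma(Q) + \rD \psi_\sigma A_R^2 (p - Q) = 0.
\]
The second term does not depend on $n$, and the derivative of $\psi_\sigma(Q)$ is nonzero.
This gives the last claim.
\end{proof}

\section{Verification of generic coexistence}
\label{sec:verification}

We return to arbitrary $N \ge 2$ and prove the following.

\begin{lemma}
There is an open neighborhood $\cU$ of $\xi^*$ such that, from any $\xi \in \cU$,
an arbitrarily small change of $\sigma$ produces a regular heteroclinic connection.
\label{le:dense}
\end{lemma}

\begin{proof}
Write points as $(z,w)$, where $z = (u,v)$ is obtained from $(x_1,x_2)$ by (\ref{eq:uv}) and $w = (x_3,\ldots,x_N)$.
For $N=2$ everything involving $w$ should be ignored.
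At $\xi^*$ the plane $w = 0$ is invariant, it carries the map of \S\ref{sec:example}, and it contains the image of $f^{N-2}$.
So for a word $\cS$ of length at least $N-2$,
\begin{equation}
f^{\cS}(z,w) = \left( h_{\cS}^{-1}(z) + K_{\cS} w, \; 0 \right) \qquad {\rm at~} \xi^*,
\label{eq:planar}
\end{equation}
for some matrix $K_{\cS}$.
Fix $j \ge N$ such that Lemma \ref{le:blender} holds.
In Steps 1--3 the neighborhood $\cU$ is shrunk finitely many times.

\medskip\noindent
{\bf Step 1: pieces of the stable manifold of $Q$.}
Identify a pair $(b,B)$, where $b = (b_1,b_2) \in \mathbb{R}^2$ and $B$ is a $2 \times (N-2)$ matrix,
with the codimension-two subspace $E = \{ z = b + Bw \}$.
We use the norm $|b_1| + 2|b_2| + \|B\|$.
By (\ref{eq:planar}), at $\xi^*$ the preimage of $E$ under $f^{\cS}$ is
\[
\Phi_{\cS}(b,B) = \left( h_{\cS}(b), \; -\rD h_{\cS} K_{\cS} \right).
\]
For $(b,B)$ in a compact set and $\xi$ near $\xi^*$, the preimage is still of this type, and $\Phi_{\cS}$ is smooth in $(b,B,\xi)$.

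Let $\cM$ be a closed ball of matrices, centered at $0$, whose interior contains $-\rD h_{\cS} K_{\cS}$ for $\cS = \cA, \cB, \cC$.
Let $\cG = D \times \cM$, a compact convex set.
By Lemma \ref{le:blender}(\ref{it:contract}), $\Phi_{\cA}$ and $\Phi_{\cB}$ map $\cG$ into itself with derivative of norm at most $0.95$, for all $\xi \in \cU$.
By Lemma \ref{le:blender}(\ref{it:preimage}), $E_0 = \Phi_{\cC}(E^s(Q))$ lies in $\cG$ for all $\xi \in \cU$.
For any word $\cW = \cW_1 \cdots \cW_i$ with each $\cW_l \in \{ \cA, \cB \}$, let
\[
E_{\cW} = \Phi_{\cW_1} \circ \cdots \circ \Phi_{\cW_i}(E_0) = \left( f^{\cW \cC} \right)^{-1} \left( E^s(Q) \right) \in \cG.
\]
The chain rule and a geometric series give a constant $C$ such that
\begin{equation}
\| \partial_\sigma E_{\cW} \| \le C \qquad {\rm for~all~} \cW {\rm ~and~all~} \xi \in \cU.
\label{eq:slow}
\end{equation}

By Lemma \ref{le:blender} and compactness, the following hold at $\xi^*$ for all small $\eta > 0$.
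For $\cS \in \{ \cA, \cB \}$ and $E \in \cG$, each point of $\Phi_{\cS}(E)$ with $|w| \le \eta$ follows $\cS$, and its image has $|w| < \eta$.
Each point of $E_0$ with $|w| \le \eta$ follows $\cC$, and its image lies in $\Ws(Q)$.
Once $\eta$ is fixed, these statements persist for $\xi \in \cU$.
By induction,
\begin{equation}
\text{each point of $E_{\cW}$ with $|w| \le \eta$ follows $\cW \cC$ and is mapped into $\Ws(Q)$.}
\label{eq:adm}
\end{equation}

\medskip\noindent
{\bf Step 2: lines.}
Let $\cL_\eta$ be the compact set of lines $\ell = \{ u = a + sv, \; w = w_0 + w_1 v \}$ with $\ell(a,s) \in \cL$ and $|w_0|, |w_1| \le \eta$.
By Lemma \ref{le:blender}(\ref{it:cover}) and (\ref{eq:planar}), if $\eta$ is small then at $\xi^*$ every line in $\cL_\eta$
is mapped onto a line in the interior of $\cL_\eta$, by $f^{\cA}$ if $a \le 0.66$ and by $f^{\cB}$ if $a \ge 0.66$.
We fix such an $\eta$, small enough for Step 1 and with $\|B\| \eta < 1$ on $\cM$.
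By compactness the same mapping property holds for $\xi \in \cU$.

For $\ell \in \cL_\eta$ and $E = (b,B) \in \cG$, let $F(z,w) = z - b - Bw$, let $p^0$ and $p^1$ be the points of $\ell$ with $v=0$ and $v=1$, and let
\[
\Delta(\ell,E) = \det \left[ F(p^0) \;\; F(p^1) \right].
\]
This is a polynomial in the coordinates of $\ell$ and $E$.
Since $F(p^1) - F(p^0) = (s,1) - B w_1 \ne 0$, it vanishes if and only if $\ell$ meets $E$.
When $w_0 = w_1 = 0$,
\begin{equation}
\Delta = a + s b_2 - b_1 \,.
\label{eq:Delta}
\end{equation}

\medskip\noindent
{\bf Step 3: a piece of the unstable manifold of $P$.}
Let $\ell_0 = f^{\cY}(E^u(P))$, where $\cY = RRL \, R^{3n-2}$.
The constant $C$ does not depend on $n$.
So we can fix $n$ such that Lemma \ref{le:initial} holds and $|\partial_\sigma a| - |\partial_\sigma s| > C + 2$ at $\xi^*$.
At $\xi^*$ the line $\ell_0$ has $w_0 = w_1 = 0$, and this remains so when only $\sigma$ is varied.
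Hence, by (\ref{eq:Delta}), if $E \in \cG$ moves with $\sigma$ at speed at most $C$, then $|\partial_\sigma \Delta(\ell_0,E)| > 2$ at $\xi^*$.
The positions and velocities of such $E$ form a compact set.
So after shrinking $\cU$, (\ref{eq:slow}) gives
\begin{equation}
\left| \partial_\sigma \Delta(\ell_0,E_{\cW}) \right| \ge 1 \qquad {\rm for~all~} \cW {\rm ~and~all~} \xi \in \cU.
\label{eq:fast}
\end{equation}

We may also assume $\ell_0 \in \cL_\eta$ throughout $\cU$.
As $\xi \to \xi^*$ we have $w_0, w_1 \to 0$, so the points at which $\ell_0$ meets members of $\cG$
approach the segment $\ell_0(\xi^*) \cap (D \times \{0\})$ uniformly.
By Lemma \ref{le:initial} we may therefore assume that each such point has $|w| \le \eta$
and is the image of a point of $\Wu(P)$ that follows $\cY$.
In view of (\ref{eq:adm}), a zero of $\Delta(\ell_0,E_{\cW})$ in $\cU$ is then a heteroclinic connection with word $\cT = \cY \cW \cC$.

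This connection is regular.
Indeed, the affine surjections $Z \circ f^{\cW \cC}$ and $F$ have the same zero set $E_{\cW}$,
so they differ by an invertible real $2 \times 2$ matrix that is smooth in $\xi$.
Also $p^0$ and $p^1$ are the images of two distinct points of $E^u(P)$.
Hence ${\rm Im}(\beta \bar{\alpha})$ is $\Delta(\ell_0,E_{\cW})$ times a smooth non-vanishing function, and (\ref{eq:fast}) applies.

\medskip\noindent
{\bf Step 4: density.}
Fix $\xi \in \cU$.
By Step 2 there are $\cW_1, \cW_2, \ldots \in \{ \cA, \cB \}$ such that $\ell_i = f^{\cW_i}(\ell_{i-1}) \in \cL_\eta$ for all $i \ge 1$.
Let $a_i$ be the intercept of $\ell_i$.
The subspace $E_i' = \{ z = (a_i,0) \}$ belongs to $\cG$ and meets $\ell_i$.
Therefore $\Phi_{\cW_1} \circ \cdots \circ \Phi_{\cW_i}(E_i')$ meets $\ell_0$.
It lies within a distance $0.95^i \, {\rm diam}(\cG)$ of $E_{\cW}$, where $\cW = \cW_1 \cdots \cW_i$.
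Hence $\Delta(\ell_0,E_{\cW}) = O(0.95^i)$ at $\xi$.
By (\ref{eq:fast}), for large $i$ a change of size $O(0.95^i)$ in $\sigma$ makes $\Delta(\ell_0,E_{\cW})$ zero.
By Step 3 this gives a regular heteroclinic connection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
At $\xi^*$ the stable multipliers of $P$ have modulus at most $\frac{1}{2} < \frac{1}{\sigma}$.
Also $E^u(Q)$ is the plane $w=0$, so (\ref{eq:return}) holds by \S\ref{sec:example}, and $E^u(Q)$ is transverse to the hyperplane $E^s(P)$.
These properties persist, so we may shrink the set $\cU$ of Lemma \ref{le:dense} until they hold throughout it.

Consider the intersection of $\cU$ with a slice.
By Lemma \ref{le:dense}, regular heteroclinic connections are dense in it.
By Lemma \ref{le:hetero}, so are regular flat connections.
By Lemma \ref{le:flat}(\ref{it:regular}), each open set $\Omega_n$ is dense in it.
By Baire's theorem the $G_\delta$ set $\Omega_\infty$ is dense in it.
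Every point of $\cU$ lies in a slice, so $\Omega_\infty$ is also dense in $\cU$.
\end{proof}

\section{Invertible maps in two dimensions}
\label{sec:invertible}

An invertible planar map has no orbit that lands on a repelling fixed point, so the above mechanism is not available.
For this class, which contains the examples of \cite{Si14}, we can still lower the codimension.
The idea is to find a new flat connection inside the parameter region of a sink created by an old one.
It is modeled on the use of secondary tangencies for smooth maps by Benedicks, Martens and Palmisano \cite{BeMa18}.

\begin{theorem}
Let $N=2$, $\tau_L = \lambda + \sigma$ and $\delta_L = \lambda \sigma$.
There is a neighborhood $\cN_L$ of $\left( -\frac{1}{4}, 2 \right)$ with the following property.
For every $(\lambda,\sigma) \in \cN_L$ with $\frac{\ln |\lambda|}{\ln \sigma}$ irrational,
there are uncountably many $(\tau_R,\delta_R)$ for which (\ref{eq:f}) is invertible and has infinitely many asymptotically stable periodic solutions.
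In particular, the parameter values in $\Omega_\infty$ with $\delta_L \delta_R > 0$ form a set of Hausdorff dimension at least $2$.
\label{th:invertible}
\end{theorem}

By comparison, the invertible examples of \cite{Si14} lie on curves.
The proof starts from the point
\begin{equation}
(\tau_L,\delta_L,\tau_R,\delta_R) = \left( \tfrac{7}{4}, -\tfrac{1}{2}, -\tfrac{9}{4}, -\tfrac{5}{2} \right),
\label{eq:xiDagger}
\end{equation}
at which $\lambda = -\frac{1}{4}$ and $\sigma = 2$.
In this section regularity refers to the two parameters $(\tau_R,\delta_R)$.

\begin{lemma}
At (\ref{eq:xiDagger}) there is a regular flat connection with word $RLR$.
There is also a point of $\Wu(P)$ that follows $R^4$ and is mapped to a point of $\Ws(P) \setminus \{ P \}$,
at which $f^{R^4}(E^u(P))$ crosses $E^s(P)$ transversally.
\label{le:base}
\end{lemma}

\begin{proof}
Here $P = \left( -\frac{4}{5}, -\frac{2}{5} \right)$, and we may take $V$ proportional to $2x + y + 2$.
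The set $\Ws(P)$ is the part of the line $2x+y+2 = 0$ with $-4 < x < 0$,
and $\Wu(P)$ consists of the points $\left( t, \frac{t}{4} - \frac{1}{5} \right)$ with $t < \frac{4}{5}$.
Let $(x^{(i)},y^{(i)})$ denote the iterates of such a point.
Following $RLR$, for arbitrary $\tau_R$ and $\delta_R$,
\begin{gather*}
x^{(1)} = \left( \tau_R + \tfrac{1}{4} \right) t + \tfrac{4}{5}, \qquad
x^{(2)} = \left( \tfrac{7}{4} \tau_R + \tfrac{7}{16} - \delta_R \right) t + \tfrac{12}{5}, \\
2 x^{(3)} + y^{(3)} + 2 = (2 \tau_R - \delta_R) x^{(2)} + x^{(1)} + 4.
\end{gather*}
The coefficients of $t$ and $1$ in the last expression are
\[
(2 \tau_R - \delta_R) \left( \tfrac{7}{4} \tau_R + \tfrac{7}{16} - \delta_R \right) + \tau_R + \tfrac{1}{4}, \qquad
\tfrac{12}{5} (2 \tau_R - \delta_R + 2).
\]
They differ from $(\gamma,\nu)$ by a constant invertible linear map.
Both vanish at (\ref{eq:xiDagger}), where their gradients $\left( -\frac{9}{2}, 3 \right)$ and $\left( \frac{24}{5}, -\frac{12}{5} \right)$ are independent.
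With $t = \frac{3}{5}$ the $x$-components of the orbit are $\frac{3}{5}$, $-\frac{2}{5}$, $\frac{9}{5}$, $-\frac{13}{4}$.
This verifies the first claim.

Following $R^4$ at (\ref{eq:xiDagger}),
\[
x^{(1)} = \tfrac{4}{5} - 2t, \quad x^{(2)} = 7t - \tfrac{4}{5}, \quad x^{(3)} = \tfrac{24}{5} - \tfrac{83}{4} t, \quad
2 x^{(4)} + y^{(4)} + 2 = \tfrac{153}{2} t - \tfrac{48}{5}.
\]
The last expression has a simple zero at $t = \frac{32}{255}$.
There the $x$-components of the orbit are $\frac{1}{255}$ times $32$, $140$, $20$, $560$, $-955$.
This verifies the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:invertible}]
Choose open neighborhoods $\cN_L$ of $\left( -\frac{1}{4}, 2 \right)$ and $\cN_R$ of $\left( -\frac{9}{4}, -\frac{5}{2} \right)$
such that on $\cN_L \times \cN_R$ the map is invertible, $-\frac{1}{\sigma} < \lambda < 0$,
and the transverse intersection of Lemma \ref{le:base} persists.
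In $(U,V)$-coordinates we can then write $f^{R^4}(E^u(P)) = \{ U = U_1 + s_1 V \}$, where $U_1 \ne 0$ and $s_1$ are smooth in the parameters.
By the implicit function theorem we can shrink $\cN_L$ so that, for each $(\lambda,\sigma) \in \cN_L$,
the set $\cF \subset \cN_R$ of points with a regular flat connection is non-empty.

Fix $(\lambda,\sigma) \in \cN_L$ with $\frac{\ln |\lambda|}{\ln \sigma}$ irrational.
Let $\xi_0 \in \cF$ have a regular flat connection with word $\cS$ and point $p = (0,t)$.
Then $t \ne 0$ because $\cS$ contains an $R$, and in (\ref{eq:G}) $G_{21} \ne 0$ because $\gamma = 0$ and $f^{\cS}$ is invertible.

The line $f^{R^4 L^j}(E^u(P))$ consists of the points $\left( \lambda^j (U_1 + s_1 \sigma^{-j} V), V \right)$.
The image of such a point under $f^{\cS}$ has second component
\begin{equation}
\left( \gamma + G_{21} s_1 \lambda^j \sigma^{-j} \right) V + \left( \nu + G_{21} U_1 \lambda^j \right).
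\label{eq:secondary}
\end{equation}
As $j \to \infty$ the two coefficients in (\ref{eq:secondary}) converge to $(\gamma,\nu)$ in $C^1$.
So for large $j$ they have a common non-degenerate zero $\xi_j$, with $\xi_j \to \xi_0$.
Here $\nu(\xi_j) \ne 0$, so $\xi_j \ne \xi_0$.
At $\xi_j$ the point of the line with $V = t$ tends to $p$, and its preimage under $(f^L)^j$ tends to $(U_1,0) \in \Ws(P)$.
By Lemma \ref{le:passage} this gives a flat connection with word $R^4 L^j \cS$ for large $j$.
It is regular, because $V$ is an invertible affine function of the coordinate along $E^u(P)$, depending smoothly on the parameters.
Thus $\xi_j \in \cF$.

Since $\lambda < 0$ and $\frac{\ln |\lambda|}{\ln \sigma}$ is irrational, there is a sequence of pairs $j,k \to \infty$ along which
$\lambda^j \sigma^k$ converges to the value of $-\frac{t}{G_{21} U_1}$ at $\xi_0$.
(The parity of $j$ provides the sign.)
By (\ref{eq:secondary}), at $\xi_j$ we then have
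\[
\sigma^k \nu = -G_{21} U_1 \lambda^j \sigma^k \to t, \qquad
\sigma^k \gamma = -G_{21} s_1 \lambda^j \sigma^k \sigma^{-j} \to 0.
\]
By Lemma \ref{le:flat}(\ref{it:sink}), eventually $\xi_j \in \Omega_k$.

We have shown that, for every $n$, each point of $\cF$ is a limit of other points of $\cF$ that lie in $\Omega_n$.
Hence the closure of $\cF$ in $\cN_R$ is a non-empty, locally compact set with no isolated points, in which each $\Omega_n$ is open and dense.
By Baire's theorem $\Omega_\infty$ is residual in this set, and so uncountable.

Finally, the parameter values so obtained project onto a subset of $\cN_L$ of full Lebesgue measure.
Lipschitz maps do not increase Hausdorff dimension, so these values form a set of dimension at least $2$.
\end{proof}

\section{Conclusions}
\label{sec:conc}

Theorem \ref{th:main} shows that in every dimension $N \ge 2$ there is an open region of parameter space
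in which a Baire-generic border-collision normal form has infinitely many attractors.
The codimension-three conditions of \cite{Si14,SiTu17} are therefore a feature of families of the form $\cX^k \cY$, not of infinite coexistence itself.
The sinks found here have long and irregular symbol sequences.
A smooth fold aligns the unstable and stable directions automatically.
In the normal form this alignment is supplied by rotation about a focus,
and a blender brings the unstable manifold of the saddle to the focus for a dense set of parameter values.

Several questions are left open.
For invertible planar maps Theorem \ref{th:invertible} gives codimension at most two,
but we have not determined whether infinite coexistence can be dense in an open set of such maps.
We also do not know whether it can occur when $\delta_L \delta_R > 0$ and both determinants have modulus less than $1$, as in the dissipative Lozi family.
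A residual set may have measure zero, and our results do not decide whether $\Omega_\infty$ has positive Lebesgue measure.
The proof also gives no estimate for the size of $\cU$.

Lastly, each sink persists for small $\mu > 0$ when higher-order terms are restored to (\ref{eq:f}),
but the range of $\mu$ for which it does so may shrink as the period grows.
It remains to be understood how many of the sinks coexist at a given distance from the border-collision bifurcation.

\end{document}
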